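\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\trd}{tr.deg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Hilbert's fourteenth problem for power series\\ and rings of first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
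\maketitle

\begin{abstract}
Let $B$ be the ring of formal power series in $n$ variables over a field $k$, or the ring of convergent power series over $\C$. The local form of {\it Hilbert's fourteenth problem} asks whether the constants of a set of derivations of $B$, or the invariants of a group of automorphisms, are the power series in finitely many of their elements. We show that the answer is affirmative for $n\le 3$. In characteristic zero this bound is sharp. We also determine all the rings of holomorphic first integrals of nonzero germs of vector fields on $(\C^3,0)$. They are $\C$, $\C\{t\}$, and the local rings of the normal surface germs whose links are rational homology spheres.
\end{abstract}

\section{Introduction and main results}

Throughout, $k$ is a field, and $B$ denotes either $k[[x_1,\ldots,x_n]]$ (the {\it formal case}) or, with $k=\C$, the ring $\C\{x_1,\ldots,x_n\}$ (the {\it convergent case}). We write $\m$ for its maximal ideal, and $Q(R)$ for the fraction field of a domain $R$. A subalgebra of $B$ is {\it analytically finitely generated} if it equals $k[[f_1,\ldots,f_s]]$, respectively $\C\{f_1,\ldots,f_s\}$, for some $f_1,\ldots,f_s\in\m$. Such a subalgebra is Noetherian.

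For a set $\cD$ of $k$-derivations of $B$, let $B^{\cD}$ be their common kernel. For a subgroup $G$ of $\Aut_kB$, let $B^G$ be the invariant ring. This paper is concerned with the following question.

\begin{prob}[Local fourteenth problem]\label{prob}
Are $B^{\cD}$ and $B^G$ analytically finitely generated?
\end{prob}

For polynomial rings, Nagata~\cite{Nagata} showed that finite generation fails in general. On the positive side, Zariski~\cite{Zariski} proved that $L\cap k[x_1,\ldots,x_n]$ is finitely generated for every subfield $L$ of $k(x_1,\ldots,x_n)$ with $\trd_kL\le 2$. It follows that rings of constants in at most three variables are finitely generated (Nowicki--Nagata~\cite{NN}). In characteristic zero, there are derivations with non-finitely generated kernels in five variables (Daigle--Freudenburg~\cite{DF}) and in four (Kuroda~\cite{K05}). Weighted homogeneous examples, such as that of \cite{DF}, remain counterexamples after completion.

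The positive results do not pass to power series in this way. If $B^{\cD}\ne k$, then its transcendence degree is infinite, so Zariski's theorem does not apply. For a nonzero derivation $D$ in two variables, $B^D$ is generated by one series: see Mattei--Moussu~\cite{MM} for the convergent case, and Makar-Limanov--Nowicki~\cite{MN} for the formal case in characteristic zero. Other parts of the theory of Mattei and Moussu break down in three variables (cf.\ \cite{BKRR} and \cite{PR}). To our knowledge, it was open whether $B^D$ is even Noetherian when $n=3$.

Our first result settles this case.

\begin{thm}\label{thm:main}
{\rm (i)} If $n\le 3$, then $B^{\cD}$ and $B^G$ are analytically finitely generated for all $\cD$ and $G$, in every characteristic.

\noindent{\rm (ii)} If $n\ge 4$ and $\ch k=0$, then there exist a $k$-derivation $D$ of $B$ and $\sigma\in\Aut_kB$ such that $B^D=B^{\langle\sigma\rangle}$ is not Noetherian.
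\end{thm}

Part (ii) is an adaptation of a polynomial construction of Kuroda~\cite{K18}, and is included to show that (i) is sharp.

In the convergent case, $B^D$ is the ring of holomorphic first integrals of the vector field $D$. Our second result lists the rings that occur in dimension three. Recall that the link of a normal surface germ $(Y,y)$ is a rational homology sphere if and only if the exceptional divisor of a resolution with simple normal crossings is a tree of rational curves (cf.~\cite{Mumford}). The smooth germ is included.

\begin{thm}\label{thm:class}
A $\C$-algebra is isomorphic to $\C\{x_1,x_2,x_3\}^D$ for some $\C$-derivation $D\ne0$ if and only if it is isomorphic to $\C$, to $\C\{t\}$, or to $\cO_{Y,y}$ for a normal surface germ $(Y,y)$ whose link is a rational homology sphere.
\end{thm}

We derive Theorem~\ref{thm:main}~(i) and Theorem~\ref{thm:class} from two statements that hold in any number of variables. For a $k$-subalgebra $A$ of $B$, let $\gr A\subset k[x_1,\ldots,x_n]$ be the algebra spanned by the lowest-degree forms of the elements of $A$, and set $r(A):=\trd_k\gr A$. Consider the condition

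\smallskip

\noindent $(\dag)$ $A$ is closed in $B$ for the $\m$-adic topology, and $Q(A)\cap B=A$.

\smallskip

\noindent Derivations and automorphisms of $B$ are continuous, so $B^{\cD}$ and $B^G$ satisfy $(\dag)$. The next theorem is a local counterpart of Zariski's.

\begin{thm}\label{thm:fin}
If $A$ satisfies $(\dag)$ and $r(A)\le 2$, then $A$ is normal of dimension $r(A)$ and is analytically finitely generated. In the convergent case, the Jacobian matrix of the generators has rank $r(A)$ over $Q(B)$.
\end{thm}

Let $(Y,y)$ be a normal surface germ, and $F:(\C^n,0)\to(Y,y)$ a holomorphic germ of generic rank two. Then $F^*:\cO_{Y,y}\to B$ is injective. Take $f,g\in F^*\cO_{Y,y}$ with $df\wedge dg\ne0$, and put
$$
A(F):=\{a\in B\mid da\wedge df\wedge dg=0\}.
$$
This ring does not depend on $f$ and $g$, because it consists of the germs that are locally constant on the fibers of $F$ at general points. We call $F$ {\it saturated} if it has generic rank two and $A(F)=F^*\cO_{Y,y}$.

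\begin{thm}\label{thm:sat}
If a saturated germ $(\C^n,0)\to(Y,y)$ exists for some $n$, then the link of $(Y,y)$ is a rational homology sphere. Conversely, if the link is a rational homology sphere, then a saturated germ exists with $n=3$.
\end{thm}

Section~\ref{sect:fin} contains the proofs of Theorem~\ref{thm:fin} and Theorem~\ref{thm:main}~(i), and Section~\ref{sect:cex} that of Theorem~\ref{thm:main}~(ii). Theorems~\ref{thm:sat} and \ref{thm:class} are proved in Section~\ref{sect:sat}. We close with some examples.

\section{Finite generation}\label{sect:fin}

Let $A$ satisfy $(\dag)$, with $r:=r(A)\le2$. If $r=0$, then $A=k$, so we assume that $r\ge 1$. Set $A_N:=A\cap\m^N$ and $\widehat B:=k[[x_1,\ldots,x_n]]$. Since $A=Q(A)\cap B$ and $B$ is local and factorial, $A$ is a local Krull domain with maximal ideal $\n:=A_1$ and residue field $k$. In particular, $A$ is normal.

\begin{lem}\label{lem:growth}
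If $0\ne f\in\n$ has order $d$, then $\dim_kA/(fA+A_N)\le dN^{r-1}$ for all $N\ge d$.
\end{lem}

\begin{proof}
Fix a monomial order. The dimension of $A_j/A_{j+1}$ is the number of leading exponents of the forms of degree $j$ in $\gr A$. Forms with linearly independent leading exponents are algebraically independent. Hence, all the leading exponents lie in a subspace of $\Q^n$ of dimension at most $r$, and those of degree $j$ lie in an affine subspace of dimension at most $r-1$. Their coordinates belong to $\{0,\ldots,j\}$, so $\dim_kA_j/A_{j+1}\le (j+1)^{r-1}$. Since $fA\cap A_N=fA_{N-d}$, we get
$$
\dim_kA/(fA+A_N)=\dim_kA/A_N-\dim_kA/A_{N-d}\le dN^{r-1}. \eqno\qed
$$
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{lem}\label{lem:quot}
For each prime ideal $P$ of $A$ of height one, the ring $\overline A:=A/P$ is Noetherian of dimension at most $r-1$.
\end{lem}

\begin{proof}
The Krull domain $A$ is the intersection of the valuation rings $Q(A)\cap B_{(p)}$, where $p$ runs through the prime elements of $B$. The ring $A_P$ is one of them by \cite[Thm.~12.3]{Matsumura}. Thus, $P=A\cap pB$ for some prime $p$. As is well known, $p$ remains prime in $\widehat B$. We regard $\overline A$ as a subring of the complete local domain $T:=\widehat B/p\widehat B$.

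There is nothing to prove if $\overline A=k$. Otherwise, let $g\ne0$ be an element of the maximal ideal of $\overline A$. Then $T$ is not a field, so it is dominated by a discrete valuation ring of $Q(T)$. Let $v$ be the valuation, with values in $\Z$. The subring $\Lambda:=k[[g]]$ of $T$ is a power series ring in one variable.

Suppose that $a_1,\ldots,a_m\in\overline A$ are linearly independent over $\Lambda$. All norms on a finite-dimensional vector space over the complete field $Q(\Lambda)$ are equivalent. Hence, there exists $c$ such that
$$
v(\lambda_1a_1+\cdots+\lambda_ma_m)\le c+\min_iv(\lambda_i)
\quad\text{for all }\lambda_1,\ldots,\lambda_m\in\Lambda .
$$
It follows that the elements $g^ja_i$ with $j\ge 0$ and $jv(g)+c<N$ are linearly independent over $k$ modulo the ideal $\{v\ge N\}$. Take $0\ne f\in P$, of order $d$. The image of $fA+A_N$ lies in this ideal. Therefore, Lemma~\ref{lem:growth} gives
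$$
m(N-c)/v(g)\le dN^{r-1}\quad\text{for all large }N.
$$
Taking $m=1$ and $a_1=1$, we find that $r=2$. For general $m$, we find that $m\le dv(g)$. Thus, $Q(\Lambda[\overline A])$ is a finite extension of $Q(\Lambda)$.

In the formal case, $\overline A$ contains $\Lambda$ because $A$ is closed. The assertion then follows from the Krull--Akizuki theorem \cite[Thm.~11.7]{Matsumura}.

In the convergent case, $\overline A$ contains $\C\{g\}$. Choose a holomorphic arc $\eta$ through the origin in the hypersurface $p=0$, along which $g$ does not vanish identically. The homomorphism $\eta^*:T\to\C[[t]]$ is injective on $\Lambda$. Hence, it is injective on the domain $\Lambda[\overline A]$, which is algebraic over $\Lambda$. So $\overline A$ is isomorphic to a ring between $\C\{\eta^*g\}$ and $\C\{t\}$. Such a ring is a finite $\C\{\eta^*g\}$-module, and the assertion follows.
\end{proof}

We use two known results.

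\smallskip

\noindent (a) (Mori--Nishimura \cite[Thm.~12.7]{Matsumura}) A Krull domain is Noetherian if its quotient by every prime ideal of height one is Noetherian.

\smallskip

\noindent (b) (Gabrielov \cite{Gabrielov}; see \cite[Thms.~1.2 and 1.6]{BCR}) Let $\phi:\C\{u_1,\ldots,u_s\}\to\C\{x_1,\ldots,x_n\}$ be a substitution map, and $\hat\phi$ its completion. The rank of the Jacobian matrix of $\phi$ is at most $\dim\C[[u_1,\ldots,u_s]]/\ker\hat\phi$. If equality holds, then every convergent series in $\im\hat\phi$ belongs to $\im\phi$.

\medskip

\noindent{\it Proof of Theorem} \ref{thm:fin}.
By Lemma~\ref{lem:quot} and (a), $A$ is Noetherian. Each nonzero prime ideal contains one of height one, so $\dim A\le r$. On the other hand, $\dim_kA/\n^N\ge\dim_kA/A_N$, and the latter grows at least like a positive multiple of $N^r$. Hence, $\dim A=r$.

Let $f_1,\ldots,f_s$ generate $\n$, and define $\hat\phi:k[[u_1,\ldots,u_s]]\to\widehat B$ by $u_i\mapsto f_i$. This map factors through a surjection onto the $\n$-adic completion of $A$. Hence, $\im\hat\phi$ contains $A$ and has dimension at most $r$. Since $A$ is closed in $B$, we obtain
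\begin{equation}\label{eq:image}
A=B\cap\im\hat\phi .
\end{equation}
This finishes the formal case.

In the convergent case, take $r$ elements of $A$ whose lowest-degree forms are algebraically independent. The Jacobian matrix of these forms has rank $r$, and hence so does that of the elements. By (\ref{eq:image}) and the chain rule, the Jacobian matrix of $f_1,\ldots,f_s$ has rank at least $r$. By (b), the rank is exactly $r$, and $A=\C\{f_1,\ldots,f_s\}$.
\qed

\medskip

\noindent{\it Proof of Theorem} \ref{thm:main} (i).
We begin with a remark. Suppose that a closed subalgebra $A$ contains generators of an $\m$-primary ideal of $B$. By the Weierstrass finiteness theorem, $B$ is finite over the subalgebra of power series in these generators, and hence so is $A$. Thus, $A$ is analytically finitely generated.

Let $A=B^{\cD}$. If $\ch k=p>0$, the remark applies to $x_1^p,\ldots,x_n^p$. If $\ch k=0$ and $r(A)=n$, then $A$ contains $n$ elements with nonzero Jacobian determinant. Each $D\in\cD$ equals $\sum_iD(x_i)\partial/\partial x_i$ by continuity, so $D=0$ and $A=B$. In the remaining case, $r(A)\le n-1\le 2$ and Theorem~\ref{thm:fin} applies.

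Let $A=B^G$. Again, we may assume that $r(A)=n$. Let $K_0\subset K$ be the completions of $Q(A)\subset Q(B)$ for the order valuation. The residue field of $K$ is $k(x_2/x_1,\ldots,x_n/x_1)$, and that of $K_0$ has transcendence degree $n-1$ over $k$. Hence, the residue degree is finite, as is the ramification index. Both fields are complete and discretely valued, so $[K:K_0]<\infty$. The group $G$ preserves the order, and thus embeds in $\Aut_{K_0}K$. Therefore, $G$ is finite. The remark now applies to the non-leading coefficients of the polynomials $\prod_{\sigma\in G}(X-\sigma(x_i))$.
\qed

\section{A counterexample in four variables}\label{sect:cex}

Assume that $\ch k=0$. Statements (I) and (II) below, and their proofs, follow Kuroda \cite[\S 2]{K18}. We choose the data so that the resulting ring is positively graded and is the kernel of a derivation.

Give the variables of $R:=k[x,y,z,w]$ the weights $1,4,3,3$. The derivation
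$$
D:=x^2y\frac{\partial}{\partial x}+(xy^2-3x^9)\frac{\partial}{\partial y}
+(9y^2-6xyz)\frac{\partial}{\partial z}+3x^8\frac{\partial}{\partial w}
$$
is homogeneous of weight five. Put $h:=y/x$. Then $D(x)=x^3h$ and $D(h)=-3x^8$, and $D$ annihilates
$$
f:=h^3+x^6z,\qquad g:=h^2+x^6,\qquad u:=w+h .
$$

\begin{lem}\label{lem:ker}
We have $R^D=R\cap k[f,g,u]$.
\end{lem}

\begin{proof}
Since $R[1/x]=k[x^{\pm1},h][f,u]$, it is enough to show that $k[x^{\pm1},h]^D=k[g]$. Write an element of the left-hand side as $a+bh$ with $a,b\in k[g][x^{\pm1}]$. Then $\partial a/\partial x=0$ and $(g-x^6)\,\partial b/\partial x=3x^5b$, where $g$ is treated as a constant. If $b\ne0$, the second equation forces the highest exponent of $x$ in $b$ to be $-3$ and the lowest to be $0$. This is impossible, so $b=0$ and $a\in k[g]$.
\end{proof}

The polynomial
$$
\Delta:=f^2-g^3=-3x^2y^4+2x^3y^3z-3x^{10}y^2+x^{12}z^2-x^{18}
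$$
is homogeneous of weight $18$. We claim the following.

\smallskip

\noindent (I) $R^D$ is contained in $k+(x,y)R$.

\noindent (II) For every $l\ge0$, the coefficient of $w^l$ in some $q_l\in R^D$ equals $\Delta^2$.

\medskip

\noindent{\it Proof of} (I).
Write $q\in R^D$ as $p(f,g,u)$ for a polynomial $p$. This is an identity in the polynomial ring $k[x,h,z,w]$, in which $y=xh$. Setting $x=0$, we get $q(0,0,z,w)=p(h^3,h^2,w+h)$. Differentiating with respect to $h$ at $h=0$ shows that $p(0,0,w)$ is constant. Hence, $q(0,0,z,w)$ is constant.
\qed

\medskip

\noindent{\it Proof of} (II).
Set $V:=k[x,y,z]_{(x)}$ and $M:=k[\Delta,1/g]+fk[\Delta,1/g]$. The $x$-adic orders of $\Delta$, $1/g$ and $f$ are $2$, $2$ and $-3$, so $\Delta^2M\subset V$. Also, $u-f/g=w-x^6(z-h)/g$ lies in $V[w]$. The relation $f^2=\Delta+g^3$ gives $k[f,g,1/g]=k[f,g]+M$. Hence, starting with $c_0:=1$, we can choose $c_1,c_2,\ldots\in k[f,g]$ successively so that
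$$
d_i:=\sum_{j=0}^i\binom ijc_j(f/g)^{i-j}\in M\quad\text{for all }i\ge0 .
$$
By the binomial theorem,
$$
q_l:=\Delta^2\sum_{j=0}^l\binom ljc_ju^{l-j}
=\sum_{i=0}^l\binom li\Delta^2d_i\,(u-f/g)^{l-i}.
$$
The first expression lies in $k[f,g,u]\subset R[1/x]$, and the second in $V[w]$. Thus, $q_l$ belongs to $R^D$. Its coefficient of $w^l$ is $\Delta^2$.
\qed

\medskip

\noindent{\it Proof of Theorem} \ref{thm:main} (ii).
First let $n=4$. Then $B^D$ consists of the series in $B$ whose weighted homogeneous components lie in $R^D$. Suppose that it is Noetherian. The homogeneous elements of $R^D$ of positive weight generate an ideal of $B^D$, and finitely many of them, say of weights at most $\delta$, suffice. Comparing homogeneous components, we see that these generate $R^D$ as a $k$-algebra. They lie in $(x,y)R$ by (I). Hence, every monomial of a homogeneous element of $R^D$ of weight $\omega$ has degree at least $\omega/\delta$ in $x$ and $y$. However, by (II), the component of $q_l$ of weight $36+3l$ involves the monomial $x^4y^8w^l$. This is a contradiction for large $l$.

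If $n>4$, let $D$ annihilate the additional variables. Setting them equal to zero maps $B^D$ onto the ring just considered, so $B^D$ is not Noetherian.

Finally, $D(\m^N)\subset\m^{N+1}$ for all $N$. Hence, $\sigma:=\exp D$ is an automorphism of $B$; in the convergent case it is induced by the time-one map of $D$. If $D(a)\ne0$, then $\sigma(a)-a$ has the same lowest-degree form as $D(a)$. Therefore, $B^{\langle\sigma\rangle}=B^D$.
\qed

\section{Saturated germs}\label{sect:sat}

From now on, we are in the convergent case. We first prove the necessity in Theorem~\ref{thm:sat}.

\begin{lem}\label{lem:nec}
If $F:(\C^n,0)\to(Y,y)$ is saturated, then the link of $(Y,y)$ is a rational homology sphere.
\end{lem}

\begin{proof}
Let $S\to Y$ be a resolution of a small representative, such that the exceptional divisor $E$ has simple normal crossings and is a deformation retract of $S$. Suppose that $E$ is not a tree of rational curves. Then $H^1(E,\Z/2\Z)\ne0$, so $S$ has a connected unramified double cover $S'$, in which the preimage of $E$ is connected. Let $S'\to Y'\to Y$ be the Stein factorization. The normal surface $Y'$ has a single point $y'$ over $y$, and $\cO_{Y',y'}$ is a domain, finite of degree two over $\cO_{Y,y}$.

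On a small ball $U\subset\C^n$, the map $F$ induces a meromorphic map to $S$. By Hironaka's theorem, it becomes holomorphic on a manifold $\widetilde U$ obtained from $U$ by blow-ups with smooth centers. Since $\widetilde U$ is simply connected, the map lifts to $S'$. Holomorphic functions on $\widetilde U$ descend to $U$, so $F$ lifts to $Y'$. Thus, $F^*$ extends to a homomorphism $\cO_{Y',y'}\to B$. It is injective, because its kernel meets $\cO_{Y,y}$ trivially. Each element of its image is algebraic over $A(F)$, and differentiating an equation of least degree shows that it belongs to $A(F)$. Hence, $A(F)\ne F^*\cO_{Y,y}$, a contradiction.
\end{proof}

For the converse, we first allow any number of variables. By an {\it arc} we mean a holomorphic germ defined on $(\C,0)$. We need two more known results.

\smallskip

\noindent (c) (Grauert \cite{Grauert}) A connected compact curve with negative definite intersection matrix on a smooth surface can be contracted to a normal point.

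\smallskip

\noindent (d) (Grauert \cite{Grauert}, Hironaka--Rossi \cite{HR}; see also \cite{ABT}) Let $\Sigma$ be a compact submanifold of a complex manifold, with negative normal bundle $\cN$. Assume that
$$
H^1(\Sigma,T_\Sigma\otimes S^{\nu}\cN^*)=H^1(\Sigma,\cN\otimes S^{\nu+1}\cN^*)=0
\quad\text{for all }\nu\ge1 .
$$
Then a neighborhood of $\Sigma$ is biholomorphic to a neighborhood of the zero section of $\cN$, with $\Sigma$ corresponding to the zero section.

\smallskip

The hypotheses of (d) hold if $\Sigma=\PP^1$ and
\begin{equation}\label{eq:normal}
\cN=\cO(-a_1)\oplus\cdots\oplus\cO(-a_n),\quad\text{where }0<a_i<2a_j\text{ for all }i,j .
\end{equation}

The arc in the next proposition is needed only for the induction.

\begin{prop}\label{prop:exist}
Let $E$ be a negative definite tree of smooth rational curves with simple normal crossings on a smooth surface $S$, and $\pi:(S,E)\to(Y,y)$ its contraction. Let $\Gamma$ be an arc in $S$, not contained in $E$, such that $\Gamma(0)$ is a smooth point of $E$. Then there exist a saturated germ $F:(\C^m,0)\to(Y,y)$ with $m\ge4$, an arc $\gamma$ in $(\C^m,0)$, and $e\ge1$ such that $F(\gamma(s))=\pi(\Gamma(s^e))$, and $F$ is a submersion at $\gamma(s)$ for all small $s\ne0$.
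\end{prop}

\begin{proof}
We use induction on the number of components of $E$. Let $E_0$ be the component through $\Gamma(0)$. Let $E_1,\ldots,E_l$ be the connected components of the closure of $E\sm E_0$, where $l\ge0$. Each $E_i$ meets $E_0$ in a single point $c_i$, which is a smooth point of $E_i$. Identify $E_0$ with $\PP^1$ so that no $c_i$ is $\infty$. Let $\rho:S\to V$ contract $E_1,\ldots,E_l$ to normal points $v_1,\ldots,v_l$, and write $\pi=\pi'\circ\rho$.

Apply the induction hypothesis to $E_i$ and the arc $s\mapsto c_i+s\in E_0$. We get saturated germs $F_i:(\C^n,0)\to(V,v_i)$, arcs $\gamma_i$ and exponents $e_i$. By adding variables on which $F_i$ does not depend, we may use the same $n$ for all $i$. If $l=0$, we set $n:=2$.

Choose distinct points $p_1,\ldots,p_l\in\C$ and a polynomial $\psi$ of degree at least two such that $\psi-c_i$ has a zero of order exactly $e_i$ at $p_i$. We regard $\psi$ as a map from $\Sigma:=\PP^1$ to $E_0$. There is a local coordinate $s$ at $p_i$ with $\psi=c_i+s^{e_i}$. Using it, we view $\gamma_i$ as a function of $\tau\in\Sigma$ near $p_i$. Then $F_i(\gamma_i(\tau))=\rho(\psi(\tau))$.

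\smallskip

\noindent{\it Step} 1. We construct a manifold $W$ of dimension $n+1$ containing $\Sigma$, and a holomorphic map $\Phi:W\to V$ with $\Phi|_\Sigma=\rho\circ\psi$, such that:

\smallskip

\noindent (A) at each $\tau\in\Sigma\sm\{p_1,\ldots,p_l\}$, we have $\Phi=\rho\circ\Psi$ for a submersion $\Psi:(W,\tau)\to(S,\psi(\tau))$;

\noindent (B) at $p_i$, the germ $\Phi$ is the composite of a submersion and $F_i$.

\smallskip

Let $W_0:=\Sigma\times S\times\C^{n-2}$. It contains the curve $\tau\mapsto(\tau,\psi(\tau),0)$, and maps to $V$ by the projection to $S$ followed by $\rho$. For $i\ge1$, let $W_i$ be a small neighborhood of $(p_i,0)$ in $\Sigma\times\C^n$. It contains the curve $\tau\mapsto(\tau,0)$, and maps to $V$ by $\Phi_i(\tau,x):=F_i(\gamma_i(\tau)+x)$.

For $\tau\ne p_i$ near $p_i$, the map $x\mapsto\rho^{-1}(\Phi_i(\tau,x))$ is a submersion at $x=0$. One of its $2\times2$ Jacobian minors is therefore nonzero on a small circle about $p_i$. We may assume that it is the minor for $x_1,x_2$. Then
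$$
(\tau,x)\mapsto\bigl(\tau,\rho^{-1}(\Phi_i(\tau,x)),x_3,\ldots,x_n\bigr)
$$
is a biholomorphism from a neighborhood of this circle in $W_i$ to a neighborhood of it in $W_0$. It respects the curves, the projections to $\Sigma$ and the maps to $V$. We use it to replace $W_0$ by $W_i$ over the disc bounded by the circle. After shrinking all the pieces around the curves, this gluing gives the required manifold $W$.

\smallskip

\noindent{\it Step} 2. Take $q\in\Sigma$ such that $\psi(q)$ is not a critical value of $\psi$ and differs from $\Gamma(0),c_1,\ldots,c_l$. In particular, $q\ne\infty$. Blowing up the point $q$ and passing to the strict transform of $\Sigma$ tensors the normal bundle with $\cO(-1)$. After doing this sufficiently many times, always at the point $q$ of $\Sigma$, the normal bundle has the form (\ref{eq:normal}). Properties (A) and (B) still hold at every point other than $q$. By (d), we may now regard $W$ as a connected neighborhood of the zero section of $\cN$.

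Let $(\xi,z)$ be coordinates on $\C^2\times\C^n$. The blow-up $X$ of this space along $\{\xi=0\}$ is the total space of $\cO(-1)\oplus\cO^{\oplus n}$ over $\Sigma$, and its zero section is the fiber over the origin. Define a map over $\Sigma$ by
$$
\mu:X\to\cN,\qquad \mu(\xi,z):=(z_1\xi^{\otimes a_1},\ldots,z_n\xi^{\otimes a_n}).
$$
It is a submersion where $\xi\ne0$. The composite $\pi'\circ\Phi\circ\mu$ is defined near the zero section of $X$, and sends it to $y$. Hence, it descends to a germ
$$
F:(\C^{n+2},0)\to(Y,y),
$$
which has generic rank two by (A).

\smallskip

\noindent{\it Step} 3. We show that $F$ is saturated. Let $a\in A(F)$. The vector field
$$
\xi_1\frac{\partial}{\partial\xi_1}+\xi_2\frac{\partial}{\partial\xi_2}
-\sum_{j=1}^na_jz_j\frac{\partial}{\partial z_j}
$$
is tangent to the fibers of $\mu$, so it annihilates $a$. Thus, $a=\sum_\alpha P_\alpha(\xi)z^\alpha$, where $P_\alpha$ is a form of degree $\sum_ja_j\alpha_j$. A local frame $\xi(\tau)$ of $\cO(-1)$ with small values gives fiber coordinates $w=(w_1,\ldots,w_n)$ on $\cN$. By the homogeneity of the $P_\alpha$, the function $b(\tau,w):=a(\xi(\tau),w)$ does not depend on the frame. Hence, after shrinking $W$, we get a holomorphic function $b$ on $W$ with $\mu^*b=a$. If $f,g\in\cO_{Y,y}$ are pulled back to $W$, then $db\wedge df\wedge dg=0$, since this holds after applying $\mu^*$.

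For $\tau\in\Sigma\sm\{q,p_1,\ldots,p_l\}$, property (A) now gives a unique $b_\tau\in\cO_{S,\psi(\tau)}$ with $b=\Psi^*b_\tau$ near $\tau$. Near $p_i$, property (B) and the saturation of $F_i$ give $\beta_i\in\cO_{V,v_i}$ with $b=\Phi^*\beta_i$. We let $b_{p_i}$ be the germ of $\rho^*\beta_i$ at $c_i$. By uniqueness, the following holds for every $\tau\ne q$:

\smallskip

\noindent $(*)$ a representative of $b_\tau$ induces $b_{\tau'}$ for all $\tau'$ near $\tau$.

\smallskip

Let $C\subset E_0$ be the finite set consisting of $\psi(q),c_1,\ldots,c_l$ and the critical values of $\psi$. The pairs $(\tau,\tau')$ with $\psi(\tau)=\psi(\tau')\notin C$ form a finite unramified covering of $E_0\sm C$. By $(*)$ and the identity theorem, the pairs with $b_\tau=b_{\tau'}$ form an open and closed subset. Since $\psi^{-1}(\infty)=\{\infty\}$, property $(*)$ at $\infty$ shows that this subset contains every pair over a punctured neighborhood of $\infty$. Hence, it is the whole covering. In other words, over $E_0\sm C$ the germ $b_\tau$ depends only on $\psi(\tau)$.

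These germs thus form a section of the sheaf $\cO_S$ along $E_0\sm C$. For each $c\in C$, choose a preimage $\tau\ne q$, taking $\tau=p_i$ if $c=c_i$. This is possible because $\deg\psi\ge2$ and $\psi(q)$ is not a critical value. Since $\psi$ is open, $(*)$ shows that $b_\tau$ extends the section across $c$. The functions $\rho^*\beta_i$ extend it along $E_1,\ldots,E_l$. We obtain a holomorphic function near $E$, which is $\pi^*\beta$ for some $\beta\in\cO_{Y,y}$ because $Y$ is normal. By construction, $b=\Phi^*\pi'^*\beta$. Therefore, $a=F^*\beta$.

\smallskip

\noindent{\it Step} 4. Choose $\tau_0\in\Sigma$ with $\psi(\tau_0)=\Gamma(0)$. It differs from $q,p_1,\ldots,p_l$. By (A), the arc $\Gamma$ lifts through $\Psi$ to an arc $(\tau(s),w(s))$ in $W$ with $\tau(0)=\tau_0$ and $w(0)=0$. Take $e>\max_ja_j$, and set
$$
\gamma(s):=\bigl(s\,\xi(\tau(s^e)),\ s^{-a_1}w_1(s^e),\ldots,s^{-a_n}w_n(s^e)\bigr).
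$$
This is an arc through the origin of $\C^{n+2}$. For small $s\ne0$, the point $\gamma(s)$ lies outside $\{\xi=0\}$, and $\mu$ sends it to $(\tau(s^e),w(s^e))$. Hence, $F(\gamma(s))=\pi(\Gamma(s^e))$. Near $\gamma(s)$ we have $F=\pi\circ\Psi\circ\mu$. Here $\mu$ and $\Psi$ are submersions, and so is $\pi$ because $\Gamma(s^e)\notin E$.
\end{proof}

It remains to lower the number of variables. We extend first integrals from a hyperplane section by Hartogs' theorem, a familiar device in the theory of foliations (cf.~\cite{MM}).

\begin{lem}\label{lem:cut}
If $F:(\C^n,0)\to(Y,y)$ is saturated and $n\ge4$, then $F|_H$ is saturated for some hyperplane $H$ through the origin.
\end{lem}

\begin{proof}
Take $f,g\in F^*\cO_{Y,y}$ with $df\wedge dg\ne0$. Let $\omega$ be the quotient of $df\wedge dg$ by the greatest common divisor of its coefficients. On a small ball $U$, the zero set $Z$ of $\omega$ has codimension at least two. On $U\sm Z$, the kernel of $\omega$ defines a nonsingular foliation $\cF$ of codimension two. The elements of $A(F)$ are the germs of first integrals of $\cF$ at the origin.

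For a hyperplane $H$ through the origin, let $Z_H$ be the zero set of the pull-back of $\omega$ to $H\cap U$. It consists of $H\cap Z$ and of the points $x\in (H\cap U)\sm Z$ with $T_x\cF\subset H$. Consider the analytic set
$$
I:=\{(x,H)\mid x\in U\sm Z,\ x\in H,\ T_x\cF\subset H\}.
$$
Its fiber over $x$ is a point if the vector $x$ is not in $T_x\cF$, and a line otherwise. The second case occurs only on a proper analytic subset, since the Euler vector field does not annihilate $f$. Hence, $\dim I\le n$. The hyperplanes form a $\PP^{n-1}$, so the fiber of $I$ over almost every $H$ has dimension at most $1\le n-3$. Also, $\dim_0(H\cap Z)\le n-3$ for general $H$. Thus, we can choose $H$ so that $Z_H$ has codimension at least two in $H$ near the origin. In particular, $F|_H$ has generic rank two.

Let $a\in A(F|_H)$. At each point of $H\sm Z_H$ near the origin, $\cF$ is transverse to $H$, and $a$ is constant on the leaves of the induced foliation. Hence, $a$ extends uniquely to a local first integral of $\cF$ there. By uniqueness, these extensions glue near any compact subset of $H\sm Z_H$.

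Choose a plane $\Pi\subset H$ through the origin which locally meets $Z_H$ in no other point. Write $\C^n=\Pi\times\C^{n-2}$. Taking for the compact set a small sphere in $\Pi$, we get an extension $\tilde a$ of $a$ to the product of a spherical shell in $\Pi$ and a small polydisc. By Hartogs' theorem, $\tilde a$ extends to the product of the ball and the polydisc. The identities $d\tilde a\wedge\omega=0$ and $\tilde a|_H=a$ persist. Therefore, $\tilde a$ belongs to $A(F)=F^*\cO_{Y,y}$, and $a$ belongs to $(F|_H)^*\cO_{Y,y}$.
\end{proof}

\noindent{\it Proof of Theorem} \ref{thm:sat}.
The first assertion is Lemma~\ref{lem:nec}. For the second, apply Proposition~\ref{prop:exist} to a resolution of $(Y,y)$, or to the blow-up of $y$ if $Y$ is smooth. Then use Lemma~\ref{lem:cut} repeatedly.
\qed

\medskip

\noindent{\it Proof of Theorem} \ref{thm:class}.
Let $n=3$, $D\ne0$ and $A:=B^D$. As in the proof of Theorem~\ref{thm:main}~(i), we have $r(A)\le2$. By Theorem~\ref{thm:fin}, $A$ is the local ring of a normal analytic germ of dimension at most two. In dimensions zero and one, it is $\C$ or $\C\{t\}$. In dimension two, the generators define a germ $F:(\C^3,0)\to(Y,y)$ of generic rank two with $A=F^*\cO_{Y,y}$. At a general point, $D$ spans the kernel of $dF$. Hence, $A(F)=B^D$ and $F$ is saturated, so Theorem~\ref{thm:sat} applies.

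Conversely, $\C$ and $\C\{x_1\}$ are the kernels of $\sum_{i=1}^3x_i\partial/\partial x_i$ and $\sum_{i=2}^3x_i\partial/\partial x_i$, respectively. If the link of $(Y,y)$ is a rational homology sphere, take a saturated germ $F:(\C^3,0)\to(Y,y)$, and $f,g\in F^*\cO_{Y,y}$ with $df\wedge dg\ne0$. The derivation $D$ defined by
$$
da\wedge df\wedge dg=D(a)\,dx_1\wedge dx_2\wedge dx_3
$$
is nonzero, and $B^D=A(F)\simeq\cO_{Y,y}$.
\qed

\section{Examples and remarks}

\noindent{\bf 5.1.}
The link of $u^a+v^b+w^c=0$ is a homology sphere whenever $a$, $b$ and $c$ are pairwise coprime. Hence, $\C\{u,v,w\}/(u^2+v^3+w^7)$ is the ring of first integrals of a vector field on $(\C^3,0)$, although this singularity is not rational. On the other hand, $\C\{u,v,w\}/(u^3+v^3+w^3)$ does not occur, since its resolution contains an elliptic curve.

The number of generators in Theorem~\ref{thm:main}~(i) is unbounded. For instance, the kernel of $x\partial/\partial x+y\partial/\partial y-ez\partial/\partial z$ on $\C\{x,y,z\}$ is minimally generated by the $e+1$ monomials $x^iy^{e-i}z$.

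\smallskip

\noindent{\bf 5.2.}
Theorems~\ref{thm:fin} and \ref{thm:sat} apply to a germ of singular holomorphic foliation of codimension two on $(\C^n,0)$, for any $n$. Its ring $A$ of first integrals satisfies $(\dag)$. Any three first integrals have dependent differentials, so $r(A)\le2$. The proof of Theorem~\ref{thm:class} then shows that $A$ is one of the rings listed there. Thus, no new rings appear in higher dimensions.

\smallskip

\noindent{\bf 5.3.}
The bound $r(A)\le2$ in Theorem~\ref{thm:fin} is optimal, because the ring $B^D$ of Section~\ref{sect:cex} has $r(B^D)\le 3$ when $n=4$. The condition $Q(A)\cap B=A$ cannot be dropped either: $k+x_1k[[x_1,x_2]]$ is closed and has $r=2$, but it is not Noetherian.

In Theorem~\ref{thm:main}~(i), it is essential that $G$ fixes $k$. Otherwise, examples of Nagarajan's type give non-Noetherian invariant rings in two variables (cf.~\cite{GS}). We do not know whether $B^G$ is always Noetherian when $n=4$ and $\ch k>0$.

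\end{document}
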